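# Isomonodromy and bilinear relations for elliptic Selberg integrals with $t=q^k$ and $t=q^{1/k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains showed that elliptic Selberg integrals with $t=q$ parametrize an isomonodromic family of second-order elliptic difference equations. He noted that no such interpretation was known for the identities at $t=q^2$ and $t=q^{1/2}$. We construct one for $t=q^k$ and $t=q^{1/k}$, for every positive integer $k$, in every dimension and for any number of parameters. For eight parameters and $k\le6$ we deduce an $E_8$-invariant family of bilinear relations with $k+2$ terms. Such relations were previously known for $k=1,2$.

## 1. Introduction

### 1.1 Previous results

The elliptic Selberg integral depends on two nomes $p,q$ and a coupling $t$. For $t=q$, Rains [R3] built from it a second-order elliptic difference equation whose degree does not depend on the dimension of the integral. He showed that a lattice of parameter shifts preserves its monodromy.

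With eight parameters, the $t=q$ integral satisfies the three-term bilinear relations of the elliptic Painlevé tau function. For $t=q^2$ and $t=q^{1/2}$ it satisfies four-term relations. Both results are in [R2] and rest on determinant or Pfaffian formulas. Of the four-term relations, [R3, §3] says that "neither a geometric nor an isomonodromy interpretation of those identities is known".

Later work gave Lax pairs for the general elliptic Painlevé and Garnier systems [Y1, NTY, OR, Y2], a general geometric theory [R4], and further results on the $t=q$ tau function [N]. To my knowledge, none of it treats Selberg integrals with $t\ne q$.

There are related results for differential equations. Rumanov [Ru] found Lax pairs for the soft edge of $\beta$-ensembles with even $\beta$. The recent paper [CFT], following [ILT], solves a modified Riemann–Hilbert problem with $(1,k)$ Virasoro conformal blocks and derives bilinear relations for $k=2$.

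### 1.2 Notation

Put
$$\theta_p(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x),\qquad \Gamma_{p,q}(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},$$
$$\Gamma^+(x)=\prod_{i,j,l\ge0}(1-p^iq^jt^lx)(1-p^{i+1}q^{j+1}t^{l+1}/x),$$
$$\psi_p(x,z)=x^{-1}\theta_p(xz^{\pm1}),\qquad [z]_p=z^{-1}\theta_p(z^2).$$
Multiple arguments and signs $\pm$ denote products. We abbreviate $\theta=\theta_p$, $\psi=\psi_p$ and $\Gamma=\Gamma_{p,q}$.

Let $\Theta_d$ be the space of holomorphic functions on $\mathbb C^*$ with $f(1/y)=f(y)$ and $f(py)=(py^2)^{-d}f(y)$.

For a list $v$ of parameters put $w_v(z)=\prod_r\Gamma(v_rz^{\pm1})$. For holomorphic $f$ with $f(z)=f(1/z)$, define
$$I_n(v;f)=\frac{\big((p;p)(q;q)\Gamma(t)\big)^n}{2^nn!}\int\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^n\frac{f(z_i)w_v(z_i)}{\Gamma(z_i^{\pm2})}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.$$
The integral is over the unit torus when all $|v_r|<1$, and is continued meromorphically. The elliptic Selberg integral is $I_n(v)=I_n(v;1)$.

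Fix $m\ge0$. If $a=(a_0,\dots,a_{2m+5})$ satisfies $t^{2n+m+1}\prod a_r=(pq)^{m+1}$ with $n\ge0$, put
$$\tau(a)=I_n(t^{1/2}a)\prod_{r<r'}\Gamma^+(ta_ra_{r'}).$$

Fix $0<|p|,|s|<1$ with $p^i\ne s^j$ unless $i=j=0$. Fix a square root $s^{1/2}$ and an integer $k\ge1$, and put $h=s^k$. We treat two cases:
$$(+)\quad q=s,\ t=s^k;\qquad\qquad(-)\quad t=s,\ q=s^k,\ k\ge2.$$

Call $a$ *admissible* if
$$t^{2n+m+1}h\prod_ra_r=(pq)^{m+1}\quad\text{for some integer }n\ge0.$$
Call it *generic* if $a_ra_{r'}\notin p^{\mathbb Z}s^{\mathbb Z}$ for all $r,r'$, and $a_r/a_{r'}\notin p^{\mathbb Z}s^{\mathbb Z}$ for $r\ne r'$.

For admissible $a$, let $\tau_r^\pm$ be the value of $\tau$ when $a_r$ is replaced by $h^{\pm1}a_r$. Then $\tau_r^+$ has dimension $n$ and $\tau_r^-$ has dimension $N$, given in the table. The table also defines integers $d,e,\mu$.

| case | $N$ | $d$ | $e$ | $\mu$ |
|---|---|---|---|---|
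| $(+)$ | $n+1$ | $kn+(k-1)(m+1)$ | $k(n+1)$ | $e-1$ |
| $(-)$ | $n+k$ | $n$ | $n+1-(k-1)m$ | $d$ |

In both cases
$$d-e=(k-1)m-1,\qquad s^{d+e}\prod_ra_r=p^{m+1}.\tag{1}$$
Finally put $u=t^{1/2}a$, $b=s^{1/2}a$, $y_\pm=s^{\pm1/2}y$, and
$$V(y)=y^{-2}\prod_r\theta(a_ry),\qquad W(y)=[y]_s\prod_r\Gamma_{p,s}(b_ry^{\pm1}).$$

### 1.3 Results

In §§3–4 we construct a function $P\in\Theta_d$ and a meromorphic function $F$. In each case, one of them is a single Selberg integral with coupling $t$, and the other is an explicit combination of $k$ such integrals. Put $G=F/W$.

**Theorem A (difference equation).** Let $a$ be generic and admissible. There are $Q\in\Theta_{km}$ and $R\in\Theta_{(k+1)m+3}$ such that $f=P$ and $f=G$ satisfy
$$V(y_+)[y_-]_pQ(y_-)\,f(sy)-[y]_pR(y)\,f(y)+V(1/y_-)[y_+]_pQ(y_+)\,f(y/s)=0.\tag{2}$$
Their Casoratian is
$$P(y_+)G(y_-)-P(y_-)G(y_+)=\frac{[y]_pQ(y)}{V(y)W(y_-)},$$
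and
$$Q(a_r)=C\,\tau_r^+\tau_r^-\qquad(0\le r\le 2m+5)\tag{3}$$
with $C\ne0$ independent of $r$. Moreover $Q\not\equiv0$ for $a$ outside a proper analytic subset.

The degrees of the coefficients in (2) do not depend on $n$. To pass to an elliptic system, fix $\zeta\in\mathbb C^*$ and put
$$E(y)=\frac{\Gamma_{p,s}(\zeta y^{\pm1})}{\Gamma_{p,s}(s^d\zeta y^{\pm1})},\qquad\Phi=E\cdot(P,G),\qquad M(y)=\begin{pmatrix}\Phi(y)\\ \Phi(sy)\end{pmatrix}.$$

**Theorem B (isomonodromy).** In the setting of Theorem A, suppose $Q\not\equiv0$.

1. The matrix $A(y)=M(sy)M(y)^{-1}$ is $p$-elliptic. The degrees of its entries are bounded in terms of $k$ and $m$ alone. Its monodromy, in the sense of [R3, §2], is the $s$-elliptic equation
$$M(py)=M(y)\begin{pmatrix}1&\chi(y)\\0&\chi(y)\end{pmatrix},\qquad\chi(y)=(py^2)^{d+e}\frac{W(y)}{W(py)}.$$
2. Let $l\in\frac12\mathbb Z$, $a'_r=s^{\kappa_r}a_r$ and $\zeta'=s^{\kappa_*}\zeta$, with all $\kappa_r,\kappa_*\in l+\mathbb Z$. Suppose $a'$ is admissible, possibly with a different $n$, and $Q'\not\equiv0$. Then $\chi'(s^ly)=\chi(y)$. The matrix $B(y)=M'(s^ly)M(y)^{-1}$ is $p$-elliptic and satisfies
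$$A'(s^ly)B(y)=B(sy)A(y).$$
The degrees of its entries are bounded in terms of $k$, $m$ and the shift alone.

For the next theorem, let $\Lambda=D_8\cup(D_8+\omega)$ be the $E_8$ lattice, where $\omega=(\frac12,\dots,\frac12)$. A *frame* is an orthonormal basis $v_0,\dots,v_7$ with $v_r\pm v_{r'}\in\Lambda$ for all $r,r'$.

Let $m=1$, and suppose $x\in\mathbb C^8$ satisfies $\exp\langle\omega,x\rangle=pq/t^{n+1}$ with $n\in\mathbb Z$. Put $\mathcal T(x)=\tau(\exp x_0,\dots,\exp x_7)$ if $n\ge0$, and $\mathcal T(x)=0$ if $n<0$. Fix $\hbar=\log h$.

**Theorem C (bilinear relations).**

1. For admissible $a$ and any set $S$ of $km+2$ indices,
$$\sum_{r\in S}\frac{\tau_r^+\tau_r^-}{\prod_{r'\in S\setminus r}\psi(a_r,a_{r'})}=0.$$
2. Let $m=1$ and $k\le6$. For every frame, every set $S$ of $k+2$ indices, and every $x$ for which $\mathcal T(x+\hbar v_0)$ is defined,
$$\sum_{r\in S}\frac{\mathcal T(x+\hbar v_r)\,\mathcal T(x-\hbar v_r)}{\prod_{r'\in S\setminus r}\psi(\exp\langle v_r,x\rangle,\exp\langle v_{r'},x\rangle)}=0.\tag{4}$$
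3. Let $\tau^{(1)}$ be the function $\tau$ for $q=t=s$. Let $a^{J}$ be $a$ with the entries indexed by $J$ multiplied by $s$. For admissible $a$ with $e\ge2$, and any set $S$ of $(k-1)m+2$ indices,
$$\sum_{r\in S}\frac{a_r^{\,d-\mu+1}\,\tau^{(1)}(a^{S\setminus r})\,\tau_r^+}{\prod_{r'\in S\setminus r}\theta(a_r/a_{r'})}=0.$$

Where a denominator vanishes, these identities are read with denominators cleared.

**What is new.** For $k=1$, Theorems A and B restate the isomonodromy theorem of [R3]: up to constants, the rows of his matrix $M_n(z;u_0/q,u_1/q)$ are two instances of $(P,-G)$. For $k=1,2$, the relations (4) are those of [R2]. To my knowledge, the following are new:

- Theorems A and B for every $k\ge2$.
- Parts 1 and 2 of Theorem C for $k\ge3$.
- Part 3 of Theorem C for $k\ge2$. It is a linear equation for $\tau$ whose coefficients are the $t=q$ tau functions.

For $k=2$ and $m=1$ we obtain the interpretation missing in [R3]. In the coordinate frame, the four-term relations say that the products $\tau_r^+\tau_r^-$ are values of the coefficient $Q\in\Theta_2$ of the isomonodromic equation (2).

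Other values of $t$ are not treated here. Part 1 of Theorem C is vacuous when $(k-2)m>4$, but Theorems A and B have no such restriction.

**Sources of the method.** Pairing a theta function with its Cauchy transform follows [R3]. The choice of integrals was suggested by the degenerate fields and screening operators of conformal field theory (compare [ILT]). The use of Casoratians follows [NTY]. Lemma 2 is a form of the residue calculus of [DS], and the expansion argument in §6 is in the spirit of [R5].

## 2. Tools

We use the following elementary identities without comment:
$$\psi(x,z)=\psi(1/x,z)=-\psi(z,x),\qquad\psi(px,z)=(px^2)^{-1}\psi(x,z),$$
$$[1/z]_q=-[z]_q,\qquad[q^{c/2}z]_q=(-1)^cq^{-c^2/2}z^{-2c}[z]_q\quad(c\in\mathbb Z),$$
$$\Gamma(z^{\pm2})^{-1}=-[z]_p[z]_q,\qquad\Gamma(x^{\pm1}z^{\pm1})^{-1}=\psi_p(x,z)\psi_q(x,z),$$
$$\Gamma(qxz^{\pm1},pqz^{\pm1}/x)=x\psi(x,z)=\Gamma(xz^{\pm1},pz^{\pm1}/x)^{-1},$$
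$$\Gamma^+(tx)=\Gamma_{p,q}(x)\Gamma^+(x),\qquad\Gamma^+(qx)=\Gamma_{p,t}(x)\Gamma^+(x).$$
Two parameters of $I_n$ with product $pq$ cancel. For $f\in\Theta_j$ and $j+2$ points $x_r$, Lagrange interpolation [R2, §2] gives
$$\sum_r\frac{f(x_r)}{\prod_{r'\ne r}\psi(x_r,x_{r'})}=0.\tag{5}$$

We also use four published facts.

**(F1)** [R1, §10; R3, §3]. The function $I_n(v;f)$ is meromorphic in $v$ and in $0<|p|,|q|,|t|<1$. It is holomorphic, and given by a contour integral, unless $p^iq^jt^lv_rv_{r'}=1$ for some $i,j,l\ge0$ and some $r,r'$, possibly equal. If the cross terms are holomorphic, the contour need only separate the poles of the form $p^iq^jv_r$ from their reciprocals.

**(F2)** [R1, Theorem 10.7]. Call a list of $2m+6$ parameters *balanced* if $t^{2n-2}\prod v_r=(pq)^{m+1}$. On the balanced locus,
$$I_n(v)\prod_{0\le l<n}\ \prod_{r<r'}\ \prod_{i,j\ge0}(1-p^iq^jt^lv_rv_{r'})$$
is holomorphic. So only pairs $r\ne r'$ give poles there, and $\tau$ is holomorphic.

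**(F3)** [R1, Theorem 6.1]. For six balanced parameters,
$$I_n(v)=\prod_{0\le l<n}\Gamma(t^{l+1})\prod_{r<r'}\Gamma(t^lv_rv_{r'}).$$

**(F4)** [R1, §9], in the form of [R2, Theorem 1.1]. If $g\in W(E_8)$ and $\langle\omega,g\omega\rangle\in\{1,2\}$, then $\mathcal T(gx)=\mathcal T(x)$ whenever both sides are defined.

Put $\gamma=\Gamma(t)(q;q)/(p;p)$.

**Lemma 1.** Let $J(\alpha)=\alpha^nI_n(v,\alpha,p/\alpha;f)$ with $n\ge1$. Then
$$J(1/\alpha)-J(\alpha)=\gamma\,[\alpha]_q\,w_v(\alpha)f(\alpha)\,I_{n-1}\big(v,t\alpha,t/\alpha;\,f\,\psi_q(\alpha,\cdot)\big).$$

*Proof.* It suffices to take $|v_r|<1$ and $\alpha\ne\pm1$ on the unit circle. Both terms on the left have the integrand of $I_n(v;f)$ with $f$ replaced by $f/\psi(\alpha,\cdot)$. Their contours differ by a loop around $1/\alpha$ minus a loop around $\alpha$. The residues at these two points are opposite, and
$$\operatorname*{Res}_{z=\alpha}\frac{dz}{z\,\psi(\alpha,z)\Gamma(z^{\pm2})}=-\frac{[\alpha]_q}{(p;p)^2}.$$
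Once one variable is set to $\alpha$, each other variable $z$ acquires the factor $\Gamma(t\alpha^{\pm1}z^{\pm1})\psi(\alpha,z)\psi_q(\alpha,z)$. This removes its poles at $\alpha^{\pm1}$. Changing the contours one variable at a time therefore gives $n$ equal terms, whose sum is the right side. ∎

**Lemma 2.** Let $\ell\ge1$. The function $I_{n+\ell}(v,X,Y;f)$ has at most a simple pole along $t^{\ell-1}XY=1$. On that hypersurface,
$$\frac{I_{n+\ell}(v,X,Y;f)}{\Gamma(t^{\ell-1}XY)}=C_\ell\,I_n(v,t^\ell X,t^\ell Y;f)\prod_{i=0}^{\ell-1}(fw_v)(t^iX),$$
where $C_\ell=\prod_{i=1}^\ell\Gamma(t^i)\prod_{i=1}^{\ell-1}\Gamma(t^{-i})$.

*Proof.* By analytic continuation we may take generic parameters with $|v_r|<1$, $|t|<|Y|<1$ and $|p|,|q|<|t|^\ell$. Move $X$ across the unit circle and take residues as in Lemma 1. This gives
$$I_{n+\ell}(v,X,Y;f)=I^\circ+\frac{\Gamma(t)\Gamma(YX^{\pm1})}{\Gamma(X^{-2})}(fw_v)(X)\,I_{n+\ell-1}(v,t/X,pqX,tX,Y;f),$$
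where $I^\circ$ is the integral over the unit torus. The term $I^\circ$ is holomorphic for $1<|X|<|t|^{-\ell}$, so the formula holds in that range and $I^\circ$ does not contribute to the pole.

For $\ell=1$ the pole comes from $\Gamma(XY)$. At $Y=1/X$ the parameters $pqX$ and $Y$ cancel, and the claim follows.

For $\ell>1$, apply the case $\ell-1$ to the pair $(tX,Y)$ and the list $(v,t/X,pqX)$. In the resulting integral, $t^{\ell-1}Y=1/X$ cancels $pqX$, and $t/X=t^\ell Y$. The two added parameters contribute the telescoping product
$$\prod_{i=1}^{\ell-1}\frac{\Gamma(t^{i+1})\Gamma(t^{1-i}X^{-2})}{\Gamma(t^i)\Gamma(t^{-i}X^{-2})}=\frac{\Gamma(t^\ell)\Gamma(X^{-2})}{\Gamma(t)\Gamma(Y/X)}.$$
Hence the constant is $C_{\ell-1}\Gamma(t^\ell)\Gamma(t^{1-\ell})=C_\ell$. ∎

## 3. The main construction and the case $t=q^k$

For generic $a$ put
$$Z=\bigcup_r\bigcup_{i\ge0}\big(p^{-i}s^{\mathbb Z}b_r^{-1}\ \cup\ p^{i+1}s^{\mathbb Z}b_r\big).$$
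This set avoids the points $s^{\mathbb Z}b_r$ and the points with $y^2\in p^{\mathbb Z}s^{\mathbb Z}$. It contains no full orbit $p^{\mathbb Z}y$.

By a *theta function* we mean a meromorphic $f$ with $f(py)=cy^jf(y)$ for some $c\ne0$ and $j\in\mathbb Z$. The poles of such a function form full orbits. Therefore:

$(\ast)$ *A theta function with all its poles in $Z$, or all in $s^{1/2}Z$, is holomorphic.*

Write $\doteq$ for equality up to a nonzero factor independent of the index $r$. All the theorems will follow from the next statement.

**Proposition 3.** For generic admissible $a$ there are $P\in\Theta_d$ and a meromorphic $F$ such that:

(a) $F(p/y)=(p/y^2)^eF(y)$.

(b) $F(1/y)-F(y)=W(y)P(y)$.

(c) All poles of $F$ lie in $Z$.

(d) For every $r$,
$$P(b_r)\doteq\frac{a_r^{-\mu}\,\tau_r^+}{\prod_{r'\ne r}\Gamma_{p,s}(sa_ra_{r'})},\qquad F(b_r/s)\doteq a_r^{\mu+1}\,\tau_r^-\prod_{r'\ne r}\Gamma_{p,s}(a_ra_{r'}).$$

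From now on $w=w_u$.

*Proof in case $(+)$.* For $j\in\mathbb Z$ put $\delta_j=2j+1-k$ and $x_j=q^{\delta_j/2}y$. Define
$$F(y)=y^{kN}I_N(u,x_0,p/x_{k-1}).$$
The substitution $y\mapsto p/y$ exchanges the last two parameters, which gives (a). Admissibility says $t^{2n-1}\prod u_r=(pq)^{m+1}$, so this integral is balanced. Since $u_rx_0=b_ry$ and $u_r\,p/x_{k-1}=pb_r/y$, (F2) gives (c).

*The jump.* The integrand of $F$ is that of $I_N(u;f)$ with $f(z)=1/\prod_{j=0}^{k-1}\psi(x_j,z)$. Its cross terms $\prod_{i=0}^{k-1}\theta(q^iz^{\pm1}z'^{\pm1})$ are holomorphic. The integrand is unchanged by $y\mapsto1/y$, while the contour changes by loops around the points $x_j^{\pm1}$, $0\le j<k$.

Set one variable to $x_j$. For each other variable $z$, the cross term times $f(z)$ becomes
$$g_j(z)=q^{k(k-1)}\psi(x_j,z)\prod_{l=j-k+1}^{-1}\psi(x_l,z)\prod_{l=k}^{j+k-1}\psi(x_l,z),$$
which is holomorphic. So the residue computation of Lemma 1 gives (b), with
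$$P(y)=\gamma\sum_{j=0}^{k-1}\frac{[x_j]_q\,w(x_j)}{W(y)}\cdot I_n(u;g_j)\cdot\prod_{0\le l<k,\ l\ne j}\frac1{\psi(x_l,x_j)}.\tag{6}$$
The first factor in each term is
$$\frac{[x_j]_q\,w(x_j)}{W(y)}=(-1)^{k-1}q^{-\delta_j^2/2}y^{-2\delta_j}\prod_r\ \prod_{i=0}^{j-1}\theta(q^ib_ry)\prod_{i=0}^{k-2-j}\theta(q^ib_r/y).\tag{7}$$

*Proof that $P\in\Theta_d$.* Since $W(1/y)=-W(y)$, (b) gives $P(1/y)=P(y)$. Under $y\mapsto py$, the three factors in the $j$-th term of (6) are multiplied respectively by
$$(py^2)^{-(m+3)(k-1)}q^{(2kn-k+2)\delta_j},\qquad(py^2)^{-kn}q^{-2kn\delta_j},\qquad(py^2)^{2k-2}q^{(k-2)\delta_j}.$$
The first of these uses admissibility. Their product is $(py^2)^{-d}$.

By (6) and (7), $P$ can have poles only where $y^2\in p^{\mathbb Z}s^{\mathbb Z}$. If $y^2\in p^is^{\mathbb Z}$ with $i\ne0$, then $W(y)$ is finite and nonzero, so $P$ is regular at $y$ by (b) and (c). Quasi-periodicity then covers $i=0$.

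*Special values.* At $y=b_r/q$, the parameter $p/x_{k-1}=pq/u_r$ cancels $u_r$, and $x_0=u_r/t$. Thus
$$F(b_r/q)\doteq a_r^e\,I_N(\dots,u_r/t,\dots).$$
At $y=b_r$, (7) vanishes unless $j=k-1$. In that term $g_{k-1}(z)\doteq a_r^{-k}\Gamma(tu_rz^{\pm1})/\Gamma(u_rz^{\pm1})$, and the factors $\theta(q^ib_r^2)$ in (7) cancel those in the last product of (6). Thus
$$P(b_r)\doteq a_r^{1-e}\,I_n(\dots,tu_r,\dots)\prod_{r'\ne r}\frac{\Gamma(ta_ra_{r'})}{\Gamma(qa_ra_{r'})}.$$
The definition of $\tau$ gives
$$\tau_r^+\doteq I_n(\dots,tu_r,\dots)\prod_{r'\ne r}\Gamma(ta_ra_{r'}),\qquad\tau_r^-\doteq\frac{I_N(\dots,u_r/t,\dots)}{\prod_{r'\ne r}\Gamma(a_ra_{r'})}.$$
This proves (d). ∎

## 4. Proof of Proposition 3 when $q=t^k$

Here $s=t$, $b=u$ and $N=n+k$. Define
$$P(y)=I_n(u;\psi(y,\cdot))\in\Theta_n.$$
To construct $F$ we let $q$ vary near $t^k$, with $p$ and $t$ fixed. We let $u$ vary subject to
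$$t^{2N-2}\prod_ru_r=p^{m+1}q^{m+2}.\tag{8}$$
At $q=t^k$ this is admissibility. Put
$$K(\alpha,\beta)=(\alpha\beta)^NI_N\big(u,\alpha,p/\alpha,\beta,p/\beta;\psi(y,\cdot)\big).$$
Then $K(\alpha,\beta)=K(\beta,\alpha)$ and $K(p/\alpha,\beta)=(p/\alpha^2)^NK(\alpha,\beta)$.

Inserting $\psi(y,\cdot)$ amounts to adding the parameters $qy$ and $pq/y$, and the enlarged list is balanced by (8). For fixed $\alpha,\beta$, the function $K$ lies in $\Theta_N$ as a function of $y$, so it can be interpolated from generic values of $y$. Hence (F2) gives:

$(\ast\ast)$ *$K$ is holomorphic unless the product of two distinct entries of $(u,\alpha,p/\alpha,\beta,p/\beta)$ equals $p^{-i}q^{-j}t^{-l}$ with $i,j,l\ge0$.*

For $j\in\mathbb Z$ put $\alpha_j=t^jy$ and $\beta_j=t^{j+1}y/q$. Define
$$\lambda(z)=\frac{z^{-2}\prod_r\theta(u_rz)}{\psi(y,z)},\qquad\Omega(z)=[z]_q\,w(z)\,\psi(y,z),$$
and, for $0\le j<k$,
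$$\eta_j=\frac{y}{\theta(y\beta_{k-1})}\prod_{i=1}^j\lambda(1/\alpha_i)\prod_{i=j}^{k-2}\lambda(\beta_i),\qquad c_j=\psi(\beta_j,\alpha_j)\,\eta_j.$$
Our $F$ will be a constant multiple of the value at $q=t^k$ of
$$\mathcal F=\sum_{j=0}^{k-1}c_j\,K(\alpha_j,\beta_j).$$
We have $\Omega(\alpha)/\Omega(\alpha/q)=\lambda(\alpha/q)/\lambda(1/\alpha)$ and $\alpha_i/q=\beta_{i-1}$. Therefore
$$\eta_i\,\Omega(\alpha_i)=\eta_{i-1}\,\Omega(\beta_{i-1})\qquad(1\le i<k).\tag{9}$$

### Step 1. Other expressions for $\mathcal F$

Let $q$ be generic, and put
$$L(\alpha)=(t\alpha/q)^{N-1}I_{N-1}\big(u,t\alpha/q,t/\alpha;\ \psi_q(\alpha,\cdot)\psi(y,\cdot)\big).$$
Since $\psi_q(q/\alpha,z)=(\alpha^2/q)\psi_q(\alpha,z)$, we have $L(q/\alpha)=L(\alpha)$.

Apply Lemma 1 to $K(\alpha,\beta)$ and set $\beta=t\alpha/q$. The parameters $t\alpha$ and $p/\beta$ cancel, leaving
$$K(1/\alpha,\beta)-K(\alpha,\beta)=\gamma\,\Omega(\alpha)L(\alpha)/\psi(\beta,\alpha).$$
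Use this with $(\alpha,\beta)=(\alpha_j,\beta_j)$, and with $(\alpha,\beta)=(1/\beta_j,1/\alpha_j)$, noting that $1/\beta_j=q/\alpha_{j+1}$. We obtain
$$\begin{aligned}c_j\big(K(1/\alpha_j,\beta_j)-K(\alpha_j,\beta_j)\big)&=\gamma\,\eta_j\,\Omega(\alpha_j)L(\alpha_j),\\ c_j\big(K(1/\alpha_j,1/\beta_j)-K(1/\alpha_j,\beta_j)\big)&=-\gamma\,\eta_j\,\Omega(\beta_j)L(\alpha_{j+1}).\end{aligned}$$
By (9) and $\Omega(\alpha_0)=0$, these differences telescope. For every $0\le i<k$ we get
$$\mathcal F=\sum_{j<i}c_jK(1/\alpha_j,1/\beta_j)+c_iK(1/\alpha_i,\beta_i)+\sum_{j>i}c_jK(\alpha_j,\beta_j).\tag{10}$$
One further step gives
$$\sum_jc_jK(1/\alpha_j,1/\beta_j)-\mathcal F=-\gamma\,\eta_{k-1}\,\Omega(\beta_{k-1})L(\alpha_k).\tag{11}$$

### Step 2. Proof of (b)

At $q=t^k$, the substitution $y\mapsto1/y$ sends $(\alpha_j,\beta_j)$ to $(1/\beta_{k-1-j},1/\alpha_{k-1-j})$ and $c_j$ to $c_{k-1-j}$. So for generic $y$, the left side of (11) tends to $\mathcal F(1/y)-\mathcal F(y)$ as $q\to t^k$.

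On the right side,
$$\eta_{k-1}\Omega(\beta_{k-1})=\theta(q/t^k)\,[\beta_{k-1}]_q\,w(\beta_{k-1})\prod_{i=1}^{k-1}\lambda(1/\alpha_i)$$
has a simple zero at $q=t^k$. The factor $L(\alpha_k)$ has the pole described in Lemma 2, with $\ell=k-1$, $X=t\alpha_k/q$ and $Y=t/\alpha_k$, because $t^{k-2}XY=t^k/q$. The limit point lies on no other hypersurface of (F1).

As $q\to t^k$ we have $\gamma\,\theta(q/t^k)\Gamma(t^k/q)\to-\Gamma(t)$ and $\psi_q(\alpha_k,\cdot)\to(qy^2)^{-1}\psi_q(y,\cdot)$. The integral left by Lemma 2 is
$$I_n\big(u,qy,1/y;\psi_q(y,\cdot)\psi(y,\cdot)\big)=y^nP(y).$$
Hence, at $q=t^k$,
$$\mathcal F(1/y)-\mathcal F(y)=\frac{\Gamma(t)C_{k-1}\,y^nP(y)}{(t^{k-1}y)^{N-1}}\,[y]_q\,w(y)\prod_{i=1}^{k-1}\Big(t^{2i}y^2\,\psi_q(y,t^iy)\,w(t^iy)\prod_r\theta(u_rt^{-i}/y)\Big).$$
Now use
$$\psi_q(y,t^iy)=y^{-1}\theta_q(t^{-i})\theta_q(t^iy^2),\qquad\Gamma(u_rt^{-i}/y)\,\theta(u_rt^{-i}/y)=\Gamma(u_rt^{k-i}/y),$$
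$$\prod_{i=0}^{k-1}\theta_q(t^ix)=\theta_t(x),\qquad\prod_{i=0}^{k-1}\Gamma(t^ix)=\Gamma_{p,t}(x).$$
The right side becomes $C_*W(y)P(y)$, where $C_*$ is a power of $t$ times $\Gamma(t)C_{k-1}\prod_{i=1}^{k-1}\theta_q(t^{-i})$. This constant is finite and nonzero, since $t^i\notin q^{\mathbb Z}$ for $0<|i|<k$. So (b) holds for
$$F=C_*^{-1}\,\mathcal F\big|_{q=t^k}.$$

### Step 3. Proof of (a)

Let $q=t^k$ and $\delta_j=2j+1-k$, so that $\alpha_j\beta_j=t^{\delta_j}y^2$. Under $y\mapsto py$:

- $\psi(\beta_j,\alpha_j)\,y/\theta(y^2)$ is multiplied by $t^{-2\delta_j}$;
- $\lambda(\beta_i)$ is multiplied by $y^2\beta_i^{-2m-4}/\prod u_r$;
- $\lambda(1/\alpha_i)$ is multiplied by $y^2\alpha_i^{-2m-4}p^{-2m-2}\prod u_r$.

Using $\prod_{i=1}^j\alpha_i\prod_{i=j}^{k-2}\beta_i=y^{k-1}t^{k\delta_j/2}$ and (8), we get
$$c_j(py)=(py^2)^{-(k-1)(m+1)}t^{-2N\delta_j}c_j(y).$$
Consequently
$$c_{k-1-j}(p/y)=c_j(y/p)=(y^2/p)^{(k-1)(m+1)}t^{2N\delta_j}c_j(y).$$
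The integral multiplying this coefficient in $\mathcal F(p/y)$ is
$$(y^2/p)^NK(p/\beta_j,p/\alpha_j)=(p/y^2)^Nt^{-2N\delta_j}K(\alpha_j,\beta_j).$$
Since $N-(k-1)(m+1)=e$, this proves (a).

### Step 4. Proof of (c)

By $(\ast\ast)$ and the definition of $c_j$, every pole of $F$ outside $Z$ satisfies $y^2\in p^{\mathbb Z}t^{\mathbb Z}$. The function $WP$ is regular at such points. By (a) and (b), it therefore suffices to prove regularity when $y^2\in pt^{\mathbb Z}$, and when $y^2=t^c$ with $c\ge0$.

In both cases we use the following formula, valid for $j<l$:
$$\frac{c_l}{c_j}=\frac{\psi(\beta_l,\alpha_l)}{\psi(\beta_j,\alpha_j)}\prod_{i=j}^{l-1}\frac{\lambda(1/\alpha_{j+l-i})}{\lambda(\beta_i)}.\tag{12}$$

*Points with $y^2\in pt^{\mathbb Z}$.* Take $q=t^k$, and define $\sigma\in\mathbb Z$ by $y\beta_\sigma=p$. Then $\alpha_j\beta_l=p$ whenever $j+l=\sigma$. Every $K(\alpha_j,\beta_j)$ is regular at this point by $(\ast\ast)$.

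Up to a monomial, the denominator of $c_j$ is $\prod_{i=j}^{j+k-1}\theta(y\beta_i)$. So $c_j$ has at most a simple pole, and has one only if $l=\sigma-j$ lies in $[0,k-1]$. If $l=j$, the zero of $\psi(\beta_j,\alpha_j)$ removes it.

If $j<l$, then at this point
$$\psi(\beta_l,\alpha_l)=-t^{2(j-l)}\psi(\beta_j,\alpha_j),\qquad K(\alpha_l,\beta_l)=t^{2N(l-j)}K(\alpha_j,\beta_j).$$
Also $1/\alpha_{\sigma-i}=\beta_i/p$, and
$$\frac{\lambda(\beta/p)}{\lambda(\beta)}=p(\beta/p)^{2m+4}\prod_r u_r,\qquad\prod_{i=j}^{l-1}\beta_i^2=(p/q)^{l-j}.$$
By (8), the product in (12) equals $t^{-(2N-2)(l-j)}$. The three factors multiply to $-1$, so the residues of terms $j$ and $l$ cancel.

*Points with $y^2=t^c$, $c\ge0$.* Regard $\mathcal F$ as a meromorphic function of $(y,q,u)$ on the manifold (8). It is enough to show that no polar hypersurface passes through the given point. By $(\ast\ast)$ and the definition of $c_j$, the only candidates are
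$$H:\ y^2=q^\nu t^{-\sigma-1},\qquad\nu,\sigma\in\mathbb Z,\quad k\nu-\sigma-1=c.$$
On $H$ we have $\alpha_j\beta_l=q^{\nu-1}t^{j+l-\sigma}$. At a generic point of $H$, the numbers $p,q,t$ are multiplicatively independent, and the following hold.

- $K(\alpha_j,\beta_j)$ is regular unless $\nu\le1$ and $2j\le\sigma$.
- $K(1/\alpha_j,1/\beta_j)$ is regular unless $\nu\ge1$ and $2j\ge\sigma$.
- $K(1/\alpha_j,\beta_j)$ is regular.
- $c_j$ is regular unless $\nu=1$ and $j\le\sigma$, and then its pole is at most simple. The denominators $\theta(t^iy^2)$ with $i\ge1$ do not vanish, because $c\ge0$.

If $\nu\ge2$, or if $\nu=1$ and $\sigma<0$, the defining sum for $\mathcal F$ is regular term by term. If $\nu\le0$, the same is true of (10) with $i=k-1$.

There remains $\nu=1$ with $\sigma\ge0$. Here $\sigma\le k-1$, since $c\ge0$. Let $j+l=\sigma$ with $j,l\ge0$. On $H$ we have $\alpha_l=1/\beta_j$ and $\beta_l=1/\alpha_j$. For $j<l$ the ratio (12) equals $-1$ on $H$, so $c_j$ and $c_l$ have opposite residues along $H$. For $j=l$ the residue is zero, because $\psi(\beta_j,\alpha_j)$ vanishes on $H$.

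Now use (10) twice, with $i=\lfloor\sigma/2\rfloor$ and with $i=\lceil\sigma/2\rceil$. In both expressions every integral is regular along $H$. On $H$, the $j$-th integral of the first expression equals the $(\sigma-j)$-th integral of the second. So the two expressions have opposite residues along $H$. Both equal $\mathcal F$, so the residue is zero. This proves (c).

### Step 5. Proof of (d)

Let $q=t^k$. Directly from the definition, $P(u_r)=u_r^{-n}I_n(\dots,qu_r,\dots)$.

At $y=u_r/t$ we have $\lambda(1/\alpha_1)=0$, so only the term $j=0$ of $\mathcal F$ survives. In it, the insertion $\psi(y,\cdot)$ cancels the pair $(\alpha_0,p/\alpha_0)$, and $p/\beta_0=pq/u_r$ cancels $u_r$. Hence
$$K(\alpha_0,\beta_0)=(u_r/q)^NI_N(\dots,u_r/q,\dots).$$
In $c_0$ the factors $\theta(t^iu_r^2)$, $-k\le i\le-2$, cancel between numerator and denominator. What remains is
$$c_0\doteq a_r^{1-k}\prod_{r'\ne r}\prod_{i=-k}^{-2}\theta(t^iu_ru_{r'})=a_r^{1-k}\prod_{r'\ne r}\frac{\Gamma_{p,t}(a_ra_{r'})}{\Gamma_{p,t}(u_ru_{r'}/q)}.$$
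The definition of $\tau$ gives
$$\tau_r^+\doteq I_n(\dots,qu_r,\dots)\prod_{r'\ne r}\Gamma_{p,t}(u_ru_{r'}),\qquad\tau_r^-\doteq\frac{I_N(\dots,u_r/q,\dots)}{\prod_{r'\ne r}\Gamma_{p,t}(u_ru_{r'}/q)}.$$
This proves (d) with $\mu=n$, and completes the proof of Proposition 3. ∎

## 5. The difference equation and its consequences

From here on the two cases are treated together.

### Proof of Theorem A

Put $V_1=V$ and $V_2(y)=V(y_+)V(y_-)$. For $\ell=1,2$, the definitions and (1) give
$$V_\ell(y)W(s^{-\ell/2}y)=V_\ell(1/y)W(s^{\ell/2}y),\qquad V_\ell(p/y)=s^{\ell(d+e)}(y^2/p)^{\ell(m+3)}V_\ell(1/y).\tag{13}$$
Define
$$D_\ell(y)=V_\ell(y)P(s^{\ell/2}y)F(s^{-\ell/2}y)-V_\ell(1/y)P(s^{-\ell/2}y)F(s^{\ell/2}y).$$
By (a), (b) and (13),
$$D_\ell(1/y)=-D_\ell(y),\qquad D_\ell(p/y)=-(y^2/p)^{\ell(m+3)+d-e}D_\ell(y).$$
So $D_\ell$ is a theta function, and it is holomorphic by (c) and $(\ast)$. These two symmetries force zeros at $\pm1$ and $\pm p^{1/2}$, which are the zeros of $[y]_p$ modulo $p^{\mathbb Z}$. Using (1), we conclude that
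$$Q:=D_1/[y]_p\in\Theta_{km},\qquad R:=D_2/[y]_p\in\Theta_{(k+1)m+3}.$$

By (13), the Casoratians of $P$ and $G$ are
$$\mathcal W_\ell(y):=P(s^{\ell/2}y)G(s^{-\ell/2}y)-P(s^{-\ell/2}y)G(s^{\ell/2}y)=\frac{D_\ell(y)}{V_\ell(y)W(s^{-\ell/2}y)}.$$
For $f=P$ or $f=G$, expanding a $3\times3$ determinant with a repeated row gives
$$\mathcal W_1(y_-)f(sy)-\mathcal W_2(y)f(y)+\mathcal W_1(y_+)f(y/s)=0.$$
Multiplying by $V_2(y)W(y/s)=V(y_+)V(1/y_-)W(y)$ yields (2).

Since $V(1/a_r)=0$,
$$Q(a_r)=a_r^{-1}\,P(b_r)\,F(b_r/s)\prod_{r'\ne r}\theta(a_ra_{r'}).$$
Now (d) and $\Gamma_{p,s}(sx)=\theta(x)\Gamma_{p,s}(x)$ give (3).

Finally, a balanced Selberg integral is not identically zero, because cancelling $m$ pairs of parameters reduces it to (F3). For fixed $n$ the admissible set is connected. So $\tau_0^+\tau_0^-$ vanishes only on a proper analytic subset, and off that subset $Q\not\equiv0$. ∎

### Proof of Theorem B

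We have $E(py)=(py^2)^dE(y)$. By (a) and (b), $F(py)=(py^2)^e(F(y)+W(y)P(y))$. Therefore
$$\Phi(py)=\Phi(y)\begin{pmatrix}1&\chi(y)\\0&\chi(y)\end{pmatrix}.\tag{14}$$

*Invariance of $\chi$.* The second equation in (1) determines the integer $d+e$ from $a$. So $\chi$ is defined for every $a$ with $\prod a_r\in p^{m+1}s^{\mathbb Z}$, and it suffices to check $\chi'(s^ly)=\chi(y)$ on generators of the group of shifts $(l,\kappa)$.

- Let $l=0$, and multiply one $a_r$ by $s$. Then $W'(y)/W(y)=\theta(b_ry^{\pm1})$, which has multiplier $(py^2)^{-1}$, and $d+e$ drops by $1$. So $\chi'=\chi$.
- Let $l=\frac12$ and all $\kappa_r=\frac12$. Then $W'(y_+)/W(y)=-s^{-1/2}y^{-2}\prod_r\theta(b_ry)$, which has multiplier $p^{-2}y^{-2m-6}/\prod b_r$, and $d+e$ drops by $m+3$. So $\chi'(y_+)/\chi(y)=s^{d+e}p^{-m-1}\prod a_r=1$.

The shift $l=1$, $\kappa=0$ shows that $\chi$ is $s$-elliptic. By (14), $M(y)$, $M(sy)$ and $M'(s^ly)$ all satisfy the same $p$-difference equation. They are nonsingular by Theorem A. Hence $A$ and $B$ are $p$-elliptic. The relation between them follows from their definitions.

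*Degree bounds.* Call a theta function *bounded* if it is zero, or if its numbers of zeros and poles modulo $p^{\mathbb Z}$ are bounded in terms of $k$, $m$ and the shift. By (1), $2(d'-d)=-\sum_r\kappa_r$. So $E'(s^ly)/E(y)$ and $W'(s^ly)/W(y)$ are bounded.

Write $W'(s^ly)/W(y)=\rho_1/\rho_2$ with $\rho_1,\rho_2$ holomorphic and bounded, and put
$$D(y)=\rho_2P(y)F'(s^ly)-\rho_1F(y)P'(s^ly)=\frac{\rho_1(y)W(y)}{E(y)E'(s^ly)}\det\begin{pmatrix}\Phi(y)\\ \Phi'(s^ly)\end{pmatrix}.$$
By (14), $D/\rho_1$ is a theta function whose multiplier is a constant times $y^{2(e-d')}$. The poles of $F'(s^ly)$ lie in $Z$, because $l\pm\kappa_r\in\mathbb Z$. So $D$ is holomorphic by $(\ast)$. If nonzero, it has $\deg\rho_1+2(d'-e)$ zeros, and this number is bounded by (1).

Thus the displayed determinant is $E(y)^2/W(y)$ times a bounded function. This holds for every shift, including those with $a'=a$, and in particular for $\det M$.

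By Cramer's rule, each entry of $A$ or $B$ is such a determinant, evaluated at $y$ or $sy$, divided by $\det M(y)$. Replacing $y$ by $sy$ multiplies $E^2/W$ by a bounded function. So the entries are bounded. ∎

### Proof of Theorem C, parts 1 and 3

Since $\tau$ is holomorphic, we may assume that $a$ is generic. Part 1 is (5) applied to $Q\in\Theta_{km}$, together with (3).

For part 3, note that $|S|=d-e+3$. By (1), $a'=a^S$ is admissible for $q=t=s$, with $n'=d'=\mu'=e-2$ and $e'=e-1$. Let $(P',F')$ be its pair from Proposition 3 with $k=1$. Then $W'=\rho W$, where $\rho=\prod_{r\in S}\theta(b_ry^{\pm1})$.

Put $D=PF'-\rho P'F$. By (b), $D(1/y)=D(y)$. By (a), $D(p/y)=(y^2/p)^{|S|-2}D(y)$. So $D\in\Theta_{|S|-2}$ by (c) and $(\ast)$.

For $r\in S$ we have $\rho(b_r)=0$ and $b_r=b'_r/s$. Hence (d) gives
$$D(b_r)\doteq a_r^{e-1-\mu}\,\tau_r^+\,\tau^{(1)}(a^{S\setminus r})\prod_{r'\in S\setminus r}\theta(sa_ra_{r'}).$$
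Now apply (5) at the points $b_r$, $r\in S$, using $\psi(b_r,b_{r'})=b_r^{-1}\theta(sa_ra_{r'})\theta(a_r/a_{r'})$. The exponent of $a_r$ becomes $e-1-\mu+|S|-1=d-\mu+1$. ∎

## 6. Proof of Theorem C, part 2

Let $\mathcal B(x)$ be the left side of (4) with denominators cleared. Changing the sign of any $v_r$ does not affect it. For the coordinate frame $\mathbf e_0,\dots,\mathbf e_7$, the identity $\mathcal B=0$ is part 1 if $n\ge0$, and is trivial if $n<0$. By continuity it holds for all $0<|p|<1$.

For a general frame, the numbers $\langle\omega,v_r\rangle$ lie in $\frac12\mathbb Z$, are congruent modulo $\mathbb Z$, and have squares summing to $2$. This leaves two cases.

**Case 1: all $\langle\omega,v_r\rangle=\pm\frac12$.** After sign changes, $\omega=\frac12\sum v_r$. The isometry $\mathbf e_r\mapsto v_r$ then preserves $\Lambda$ and fixes $\omega$. So (F4) reduces (4) to the coordinate frame.

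**Case 2: $\omega=\pm v_i\pm v_j$.** The vectors $v_r\pm v_{r'}$ span a sublattice of index $2$ in $\Lambda$. Since $\Lambda$ is even, the other coset contains all vectors $\frac12\sum\pm v_r$ with one parity of signs. So after sign changes, $\omega'=\frac12\sum v_r$ is a root with $\langle\omega,\omega'\rangle=1$.

The stabilizer $W(E_7)$ of $\omega$ is transitive on such roots. By (F4) we may therefore assume $\omega'=\mathbf e_0+\mathbf e_1$.

The isometry $g:\mathbf e_r\mapsto v_r$ lies in $W(E_8)$ and sends $\omega$ to $\omega'$. By (F4), $\mathcal T(x\pm\hbar v_r)=\mathcal T(g^{-1}x\pm\hbar\mathbf e_r)$ whenever the right side is defined. The identity for the coordinate frame now gives
$$\mathcal B(x)=0\quad\text{if}\quad\exp(x_0+x_1+\hbar/2)=pq/t^{n'+1},\qquad n'=0,1,2,\dots\tag{15}$$

To remove this restriction we expand in $p$. Put
$$p=\varepsilon^{24},\qquad x=(12,12,4,4,4,4,4,4)\log\varepsilon+\xi.$$
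The condition for $\mathcal B$ to be defined puts $\xi$ on a hyperplane $\langle\omega,\xi\rangle=\text{const}$ that does not depend on $\varepsilon$. Fix one such hyperplane. On it, $\mathcal B$ is holomorphic in $\xi$ and in $0<|\varepsilon|<1$.

For small $\varepsilon$, all the integrals in $\mathcal B$ are over the unit torus, and every parameter $u_r$ has both $u_r$ and $p/u_r$ of order $O(\varepsilon)$. Expanding the infinite products shows that each integral is a power series in $\varepsilon$ whose coefficients are Laurent polynomials in the $\exp\xi_r$. Likewise, each $\psi$-factor is a Laurent series in $\varepsilon$ whose coefficients are Laurent polynomials in the $\exp(\xi_r/4)$.

The factors $\Gamma^+$ have expansions of the same kind, with one exception. Writing $a_0a_1=pX$, the factor $\Gamma^+(ta_0a_1)$ is such a series multiplied by
$$\phi(X)=\prod_{j,l\ge0}(1-q^{j+1}t^l/X).$$
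Since $\langle\mathbf e_0+\mathbf e_1,v_r\rangle=\frac12$ for every $r$, these exceptional factors are the same in every term of $\mathcal B$. Thus
$$\mathcal B=\phi\big(\exp(\xi_0+\xi_1+\tfrac\hbar2)\big)\,\phi\big(\exp(\xi_0+\xi_1-\tfrac\hbar2)\big)\sum_j\mathcal B_j(\xi)\,\varepsilon^j,$$
where each $\mathcal B_j$ is a Laurent polynomial in the $\exp(\xi_r/4)$.

The condition in (15) reads $\exp(\xi_0+\xi_1+\hbar/2)=q/t^{n'+1}$. It does not involve $\varepsilon$, and both $\phi$-factors are nonzero when it holds. So every $\mathcal B_j$ vanishes there.

Restrict $\mathcal B_j$ to any line $\xi+z(\mathbf e_0-\mathbf e_2)$ in our hyperplane. It becomes a Laurent polynomial in $\exp(z/4)$. It has infinitely many distinct zeros, because $|t|<1$, and so it vanishes. Hence $\mathcal B=0$ for small $\varepsilon$, and for all $\varepsilon$ by analytic continuation. ∎
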